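# Electromagnetic scattering by a curved body with a random coating of conducting nanoparticles: effective boundary condition, optimal error, and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Maxwell equations outside a smooth impedance obstacle coated with a random layer of perfectly conducting spheres. The radius, the spacing and the layer thickness are all of order ε. We prove stability uniformly over all separated configurations. We then derive an effective boundary condition whose error away from the obstacle is O(ε²), with Gaussian tails. Finally, we prove a central limit theorem at the scale ε² for the scattering amplitude and the radar cross section. For generic directions the limit for the amplitude is nondegenerate, so no deterministic model achieves a better rate.

## 1. Introduction

Boucart, Fliss and Giovangigli [1] ask how a thin random layer of perfectly conducting nanoparticles changes the radar response of an impedance obstacle. They treat a simplified problem, the scalar Helmholtz equation above a plane, and leave electromagnetism for future work.

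Their error estimates assume that the distance to the nearest particle is uniformly bounded in the layer. This fails for the stationary Matérn process on which their simulations are based. Under that assumption and a mixing condition, their root mean square error is O(ε^{3/2}) in dimension three, both near the layer and away from it.

The other closest results are the following.

- **Random walls.** Wall laws for viscous fluids are proved in [2, 3, 4]. For three-dimensional pipes, [4] obtains the rate ε^{3/2} in L² up to the wall, which is optimal in that norm. Effective models for curved random rough layers have been announced for the Helmholtz equation [5].
- **Periodic Maxwell layers.** Effective interface models are justified in [6, 7]. Leading-order limits for perfect conductors are obtained in [8, 9]. Disconnected conductors are invisible at that order.
- **Clusters of conductors.** Point-dipole approximations are proved in [10].

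To my knowledge, no error estimate for an effective boundary condition was known for Maxwell's equations with a non-dilute random layer, even above a plane, and neither was a limit law for the scattered field. We prove both for an arbitrary smooth obstacle, with the optimal rate and with arbitrarily large gaps in the coating.

The projection formulation in §4 is in the spirit of [11]. Lemma 8 is a version of Jaffard's lemma, proved by the squaring argument I know from Sun [12]. The use of first- and second-order Poincaré inequalities follows stochastic homogenization [13]. The rational form of the boundary condition follows [14].

## 2. Setting and results

### The scattering problem

Let Ω ⊂ ℝ³ be the exterior of a bounded obstacle with connected C^∞ boundary Γ. Let ν be the unit normal pointing into Ω. The subscripts T and n denote tangential and normal components. Fix k>0, γ∈ℂ with Re γ>0, δ∈(0,1], and h>2+δ. Put
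$$\Lambda^\varepsilon=\{x\in\varepsilon^{-1}\Omega:\ 1+\delta\le \operatorname{dist}(x,\varepsilon^{-1}\Gamma)\le h-1\}.$$
A set X⊂Λ^ε is *admissible* if its points are at least 2+δ apart. The particles are the balls εB_x for x∈X, where B_x=B(x,1).

An incident wave is indexed by a pair ι=(d,b) of orthogonal real unit vectors: $U^{\rm inc}=(b,\,d\times b)e^{ikd\cdot x}$. The total field U_ε=(E,H) solves
$$\operatorname{curl}E=ikH,\qquad \operatorname{curl}H=-ikE\tag{1}$$
outside the particles. It satisfies ν×H=γE_T on Γ and E_T=0 on the particles, and U_ε−U^inc is radiating. We write U₀=(E₀,H₀) for the solution without particles.

An *observable* ℓ is one of the following functionals of a radiating field. Each has a *test field* U′=(E′,H′).

- The far-field amplitude ℓ(U)=4πk⁻² b′·E^∞(−d′), where $E\sim E^\infty e^{ik|x|}/|x|$. Here U′ is the particle-free total field with incidence ι′=(d′,b′). The radar cross section is k⁴|ℓ(U_ε−U^inc)|²/(4π).
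- A component of U at a point of Ω. Here U′ is the particle-free field of the corresponding point dipole (see §3).

### The random coating

Let η be a Poisson process on Λ^ε×[0,1] with any fixed intensity λ>0. The second coordinate is the *mark*. Join two points if their distance is less than 2+δ.

A *local rule* keeps or deletes each point as a measurable function of the isomorphism class of its rooted marked graph neighbourhood of some fixed depth. It must keep isolated points and never keep two adjacent points. Let X=X(η) be the set of kept points. The Matérn process of [1] is an example.

There is a fixed r₀ such that the decision at a point depends only on η within distance r₀. We define $\bar\eta$ and $\bar X=X(\bar\eta)$ in the same way in the flat layer ℝ²×[1+δ,h−1].

### The cell problems

For e∈ℝ³, we seek a bounded function φ, harmonic in the upper half-space outside the balls B_x, $x\in\bar X$, and vanishing on {y₃=0}. On every sphere we impose one of two conditions:
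$$\text{(E)}\quad \varphi-e\cdot y\ \text{ is constant and }\int_{\partial B_x}\partial_n\varphi=0;\qquad\qquad\text{(H)}\quad \partial_n\varphi=e\cdot n .$$
Here n points out of B_x. Both problems have unique solutions (§5). Define the dipole moments and their mean density by
$$m_x(e)=\int_{\partial B_x}\big(\varphi\, n-(y-x)\,\partial_n\varphi\big),\qquad \alpha e=\mathbb E\sum_{x\in\bar X,\ x_\parallel\in[0,1)^2}m_x(e).$$
This gives two real matrices α^E and α^H, independent of Γ, k and γ. By symmetry each has the form diag(α_T,α_T,α_n). At p∈Γ we use them in an orthonormal frame with e₃=ν(p).

On tangential fields, let $L_1=-\nabla_\Gamma\operatorname{div}_\Gamma$ and $L_2=\operatorname{curl}_\Gamma^*\operatorname{curl}_\Gamma$. Put
$$\mathcal Y=\alpha_T^E-\gamma^2\alpha_T^H-k^{-2}\gamma^2\alpha_n^E L_1+k^{-2}\alpha_n^HL_2 .$$
Fix μ>0 with $k\mu\operatorname{Re}\gamma\ge4(|\gamma|^2|\alpha_n^E|+|\alpha_n^H|)$. The **effective boundary condition** on Γ is
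$$\big(1+\mu\varepsilon(L_1+L_2)\big)(\nu\times H-\gamma E_T)=-ik\varepsilon\,\mathcal YE_T.\tag{2}$$

### Results

Let Ω_* be the intersection of Ω with a fixed large ball. Throughout, ε is small enough, and constants do not depend on ε or X.

**Theorem 1 (uniform stability).** For every admissible X, the scattering problem has a unique solution, and
$$\|U_\varepsilon-U_0\|_{L^2(\Omega_*\setminus\text{particles})}\le C\|U_0\|_{L^2(\text{particles})}.$$

**Theorem 2 (effective model).** Equations (1) in Ω, with condition (2) and the radiation condition, have a unique solution $U_\varepsilon^{\rm eff}$ with E_T∈L²(Γ). For every observable and every τ>0,
$$\mathbb P\big(|\ell(U_\varepsilon-U_\varepsilon^{\rm eff})|>\tau\varepsilon^2\big)\le Ce^{-c\tau^2}.$$
The constants are uniform in ι, in ι′, and in the observation point on compact subsets of Ω. Consequently, $\mathbb E\|U_\varepsilon-U_\varepsilon^{\rm eff}\|_{H^m(\Omega')}^2\le C\varepsilon^4$ for every m and every Ω′⋐Ω.

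To describe the fluctuations, take a marked point a=(te₃,s). Let Δ_a^E and Δ_a^H be the matrices giving the change in the total dipole moment Σ_x m_x when a is added to $\bar\eta$. The change is summed sphere by sphere, and the sum converges absolutely (§5). For p∈Γ, set
$$\psi(p,a)=\mathbb E\big[E'(p)\cdot\Delta_a^EE_0(p)-H'(p)\cdot\Delta_a^HH_0(p)\ \big|\ \bar\eta_{<s}\big],$$
where $\bar\eta_{<s}$ consists of the points with marks below s.

**Theorem 3 (fluctuations and optimality).**

(a) Write ℓ_ε=ℓ(U_ε−U^inc). Then ε⁻²(ℓ_ε−𝔼ℓ_ε) converges in law to a centred complex Gaussian variable Z. The convergence is joint for finitely many pairs of incident waves and observables. For complex numbers c_i,
$$\operatorname{Var}\operatorname{Re}\sum_ic_iZ_i=\lambda\int_\Gamma\int_{1+\delta}^{h-1}\!\int_0^1\mathbb E\Big(\operatorname{Re}\sum_ic_i\psi_i(p,a)\Big)^2ds\,dt\,dS(p).\tag{3}$$

(b) If (ν·E₀)(ν·E′) is not identically zero on Γ, then 𝔼|Z|²>0. In that case, for any deterministic numbers c_ε,
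$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\,\mathbb E|\ell_\varepsilon-c_\varepsilon|>0 .$$

(c) There is an open set 𝒢 of incidences, of full measure, such that the hypothesis of (b) holds for all ι,ι′∈𝒢. This includes backscattering, ι′=ι.

Expanding |ℓ_ε|² shows that the effective model predicts the radar cross section up to O(ε²). The centred cross section, divided by ε², converges in law to $(k^4/2\pi)\operatorname{Re}(\overline{\ell_0}Z)$. We bound the deterministic bias by Cε² but do not identify its limit.

### Published results used

We use Rellich's lemma and the Stratton–Chu formula [15], div–curl regularity and Friedrichs' inequality [16], McDiarmid's inequality [17], and the following facts.

**(F1)** For real γ>0 and tangential g∈L²(Γ), there is a unique radiating solution of (1) in Ω with E_T∈L²(Γ) and ν×H−γE_T=g [15].

**(F2)** Let Γ_t be the parallel surfaces of Γ, for 0≤t≤t₀ with t₀ small. The nontangential maximal function estimates [18], together with H² regularity, give two bounds.

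- A Helmholtz single-layer potential with density σ∈L²(Γ_τ), and its gradient, have L²(Γ_t) norm at most C‖σ‖, uniformly in t and τ. For t=τ we take one-sided traces.
- For u∈H¹(Ω_*),
$$\sup_t\|\nabla u\|_{L^2(\Gamma_t)}+\|\nabla u\|_{L^2(\Omega_*)}\lesssim\|\Delta u\|_{L^2(\Omega_*)}+\|u\|_{H^1(\partial\Omega_*)}.$$

**(F3)** The Dirichlet Green function of Ω_* satisfies [19]
$$|\nabla_x\nabla_y\mathsf G|\lesssim|x-y|^{-3},\qquad|\nabla_x\mathsf G|\lesssim\operatorname{dist}(y,\partial\Omega_*)\,|x-y|^{-3}.$$
These bounds are scale invariant. They also hold in a half-space.

**(F4)** Let F be a real square-integrable Poisson functional. Write D_aF=F(η+δ_a)−F(η) for a=(x,s), and write da for the intensity measure. Then [20]
$$\operatorname{Var}F=\int\mathbb E\big(\mathbb E[D_aF\mid\eta_{<s}]\big)^2da\ \le\int\mathbb E(D_aF)^2da .$$

**(F5)** Suppose the intensity has total mass N, |D_aF|≤c₀, and |D_aD_{a′}F|≤w(a,a′), where w is deterministic and symmetric with sup_a∫w da′≤c₀. Let σ²=Var F>0. By [21, Theorem 1.1], the Wasserstein distance from (F−𝔼F)/σ to the standard normal law is at most $C(c_0)(N^{1/2}\sigma^{-2}+N\sigma^{-3})$.

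## 3. The obstacle without particles

**Lemma 4.** (F1) holds whenever Re γ>0. The map 𝒮: g↦E_T has norm at most 1/Re γ on L²(Γ). If g is smooth, the solution is smooth up to Γ.

*Proof.* The outgoing energy flux is nonnegative and equals $-\operatorname{Re}\gamma\|E_T\|^2-\operatorname{Re}\int_\Gamma E\cdot\bar g$. This gives the bound and uniqueness.

For existence, choose a real γ₀>0 with |γ−γ₀|<γ₀. Solve ν×H−γ₀E_T=g+(γ−γ₀)E_T by contraction.

On Γ we have
$$\gamma\operatorname{div}_\Gamma E_T=ikE_n-\operatorname{div}_\Gamma g,\qquad\operatorname{curl}_\Gamma E_T=ikH_n.\tag{4}$$
Suppose g is smooth and U∈H^m near Γ for some m≥0. The fields are divergence free, so their normal traces lie in H^{m−1/2}. By (4), E_T∈H^{m+1/2}, and the boundary condition gives the same for H_T. Div–curl regularity then gives U∈H^{m+1}. ∎

For sources Q=(P,M) with compact support in Ω, consider
$$\operatorname{curl}E=ik(H+M),\qquad\operatorname{curl}H=-ik(E+P).\tag{5}$$
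With Θ=e^{ik|x|}/(4π|x|), the radiating solution in free space is
$$E=(k^2+\nabla\operatorname{div})\Theta*P+ik\operatorname{curl}\Theta*M,\qquad H=(k^2+\nabla\operatorname{div})\Theta*M-ik\operatorname{curl}\Theta*P.\tag{6}$$
Correcting it by Lemma 4 gives the radiating solution GQ in Ω with ν×H=γE_T.

All pairings below are bilinear. Write ⟨f,g⟩=∫f·g and [U,Q]=⟨E,P⟩−⟨H,M⟩. Two solutions of (5) satisfy
$$\operatorname{div}(E\times H'-E'\times H)=ik\,(E\cdot P'-H\cdot M'-E'\cdot P+H'\cdot M).$$
Integrate this identity over Ω. For a radiating field U with sources Q near Γ and boundary data g=ν×H−γE_T, we obtain
$$\ell(U)=[U',Q]+\frac ik\int_\Gamma E'\cdot g.\tag{7}$$
For a point observable, ℓ(U)=[U,Q′] with Q′ a point mass, and U′=GQ′. For a far-field observable, the flux through a large sphere is −ikℓ(U), as follows from the far field of (6). In both cases U′ is smooth near Γ and satisfies ν×H′=γE′_T.

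Let 𝒫 be the orthogonal projection of L²(Ω_*)³ onto ∇H₀¹(Ω_*). It acts on P and M separately. Let 𝓛={x∈Ω: dist(x,Γ)≤hε}. The next estimate says that inside the layer both fields are static, with Dirichlet potentials.

**Proposition 5.** For Q∈L² with compact support in 𝓛,
$$\|GQ+\mathcal PQ\|_{L^2(\mathcal L)}\lesssim\varepsilon\|Q\|,\qquad\|GQ\|_{L^2(\Omega_*)}\lesssim\|Q\|.$$

*Proof.* Let U be any radiating solution of (5) that is smooth near Γ. We first show that
$$\operatorname*{ess\,sup}_{0<t<t_0}\|U+\mathcal PQ\|_{L^2(\Gamma_t)}+\|U+\mathcal PQ\|_{L^2(\Omega_*)}\lesssim\mathcal N:=\varepsilon^{1/2}\|Q\|+\|(E_T,H_T)\|_{L^2(\Gamma)}.\tag{8}$$

By the Stratton–Chu formula, U is given by (6) with the sources
$$\tilde P=P+\tfrac ik(\nu\times H)\delta_\Gamma,\qquad\tilde M=M-\tfrac ik(\nu\times E)\delta_\Gamma.$$
Thus E=∇u+N, where $u=\operatorname{div}\Theta*\tilde P$ and $N=k^2\Theta*\tilde P+ik\operatorname{curl}\Theta*\tilde M$.

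Write the volume potentials as integrals of single-layer potentials over the surfaces Γ_τ. By Cauchy–Schwarz, $\int_0^{h\varepsilon}\|Q\|_{L^2(\Gamma_\tau)}d\tau\lesssim\varepsilon^{1/2}\|Q\|$. Hence (F2) shows that u and N are O(𝒩) in every L²(Γ_t). In Ω_* away from Γ, they are O(𝒩) together with their derivatives.

On Γ we have ∇_Γu=E_T−N_T, so $\|u\|_{H^1(\partial\Omega_*)}\lesssim\mathcal N$. Write 𝒫P=∇φ with φ∈H₀¹(Ω_*). Since Δφ=div P and (Δ+k²)u=−div P, we get Δ(u+φ)=−k²u. The second part of (F2) now bounds E+𝒫P=∇(u+φ)+N. The argument for H is identical, and (8) follows.

Next let U_g be the source-free radiating solution with smooth data g. Lemma 4 and (8) give $\|U_g\|_{L^2(\mathcal L)}\lesssim\varepsilon^{1/2}\|g\|$. For U=GQ, the divergence identity gives $\int_\Gamma E\cdot g=-ik[U_g,Q]$. By duality, $\|E_T\|_{L^2(\Gamma)}\lesssim\varepsilon^{1/2}\|Q\|$, and the same holds for H_T.

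Thus 𝒩≲ε^{1/2}‖Q‖. Integrating the square of (8) over 0<t<hε gives the first assertion. The second follows directly from (8). ∎

## 4. An exact equation on the particles

From now on we measure lengths in units of ε. The particles become unit balls, the wave number becomes κ=εk, and the surface becomes Γ^ε=ε⁻¹Γ. We keep the other names. Operator norms on L² are unchanged, so
$$K=1_{\mathcal L}(G+\mathcal P)1_{\mathcal L}$$
extends to a deterministic operator of norm O(ε) on L²(𝓛). Also |𝓛|≲ε⁻², and the volume term in (7) acquires a factor ε³.

Let ℋ_x be the space of square-integrable gradients of harmonic functions in B_x, extended by zero. Let Π_X be the orthogonal projection onto ℋ_X=⊕_{x∈X}ℋ_x. Put T_X=Π_X𝒫 on ℋ_X. We use the same definitions in the half-space, where X may be infinite and 𝒫 projects onto gradients of functions vanishing on the plane.

**Lemma 6.** There is c=c(δ)>0 such that c≤T_X≤1−c.

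*Proof.* Let q∈ℋ_X. The balls B(x,1+δ/2) are disjoint and lie in the domain.

Extend the mean-zero potential of each q_x to a function supported in its larger ball. This gives a gradient ∇χ in the range of 𝒫 that equals q on the particles and satisfies ‖∇χ‖≲‖q‖. Hence $\|q\|^2=\langle\mathcal Pq,\nabla\bar\chi\rangle\lesssim\|\mathcal Pq\|\|q\|$.

Each q_x has zero flux through ∂B_x. Solving a Neumann problem in each shell therefore extends q to a divergence-free field v, supported in the larger balls, with ‖v‖≲‖q‖. Hence $\|q\|^2=\langle(1-\mathcal P)q,\bar v\rangle\lesssim\|(1-\mathcal P)q\|\|q\|$. ∎

Put 𝒜=diag(𝒫,𝒫−1). By Lemma 6, the operator A_X=Π_X𝒜=diag(T_X,T_X−1) is uniformly invertible on ℋ_X². Define
$$q_X=A_X^{-1}\Pi_XU_0,\qquad\rho_X=U_0-\mathcal Aq_X,\qquad F(X)=[U',q_X].$$
Define q′_X and ρ′_X in the same way from U′.

Fix a bounded right inverse of curl on divergence-free fields in the unit ball. Applying it ball by ball, set $\mathcal C(q^E,q^H)=(0,\operatorname{curl}^{-1}q^E)$.

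**Proof of Theorem 1.** Uniqueness follows from the energy identity and Rellich's lemma.

For existence, we seek (E,H)=U₀+GQ with Q=(P,M)=(1+iκ𝒞)q and q∈ℋ_X². Inside each ball, curl M=iκP. Therefore (E,H+M) solves the source-free Maxwell equations there.

Impose Π_XE=Π_X(H+M)=0. Both fields are divergence free in the ball, so they are then orthogonal to all gradients and have zero normal trace. Friedrichs' inequality gives ‖E‖≲κ‖H+M‖≲κ²‖E‖ on the ball. Hence E vanishes there. Since E∈H(curl) across the sphere, its exterior tangential trace vanishes too.

The imposed conditions read
$$(A_X+\mathcal E_X)q=\Pi_XU_0,\qquad\mathcal E_X=\Pi_X\big(i\kappa\mathcal A\mathcal C-K(1+i\kappa\mathcal C)\big).$$
Since ‖ℰ_X‖≲ε, this equation has a solution with ‖q‖≲‖Π_XU₀‖. Proposition 5 gives the stated estimate. ∎

**Corollary 7.** Uniformly in admissible X,
$$\varepsilon^{-3}\ell(U_\varepsilon-U_0)=F(X)+F_1(X)+O(1),\qquad F_1=i\kappa[\rho'_X,\mathcal Cq_X]+[q'_X,Kq_X].\tag{9}$$
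Moreover, |F₁|≲ε⁻¹.

*Proof.* The fields U₀ and U′ have norm O(ε⁻¹) in L²(𝓛). Hence $q=q_X-A_X^{-1}\mathcal E_Xq_X+O_{L^2}(\varepsilon)$. Substitute this into [U′,(1+iκ𝒞)q], and use the symmetry of 𝒜 for the pairing [·,·]. Each omitted term is O(ε²)·O(ε⁻²). ∎

## 5. Locality of the static problem

The estimates of this section hold in both the curved and the flat setting. Let t(y) be the distance to Γ^ε or to the plane. Put ω(y)=(1+|y|)⁻³. Let |f|_y be the L² norm of f on the part of B(y,1) inside the domain.

For r≥1, a ball of radius r contains O(r²) points of X and O(r²) volume of 𝓛. Therefore
$$\sum_{x\in X,\ |x-y|\ge r}\omega(x-y)\lesssim\frac1{1+r},\qquad\sum_{x\in X}\omega(y-x)\,\omega(x-y')\lesssim\omega(y-y').\tag{10}$$
The same bounds hold for integrals over 𝓛.

If f is supported in B_x and 𝒫f=∇φ, then
$$|\nabla\varphi|_y+\frac{|\varphi|_y}{1+t(y)}\lesssim\omega(x-y)\|f\|.\tag{11}$$
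For |x−y|≥3 this is (F3). Otherwise it follows from $\|\varphi\|_{L^6}\lesssim\|\nabla\varphi\|\le\|f\|$.

**Lemma 8.** The blocks of the inverse satisfy $\|(A_X^{-1})_{xy}\|\lesssim\omega(x-y)$.

*Proof.* For a block matrix S, put $\|S\|_\omega=\sup\|S_{xy}\|/\omega(x-y)$. Let ‖S‖₁ be the supremum of the row and column sums of the block norms. By (10),
$$\|S\|\le\|S\|_1\lesssim\|S\|_\omega,\qquad\|SS'\|_\omega\lesssim\|S\|_\omega\|S'\|_\omega.$$
Splitting each sum at distance r≥1 gives ‖S‖₁≲r²‖S‖+r⁻¹‖S‖_ω. Since 1/ω(x−y)≲1/ω(x−z)+1/ω(z−y), optimizing in r yields
$$\|S^2\|_\omega\lesssim\|S\|_\omega\|S\|_1\lesssim\|S\|_\omega^{5/3}\|S\|^{1/3}.$$

Take S=T_X or S=1−T_X. Then ‖S‖≤ϑ:=1−c by Lemma 6, and ‖S‖_ω≲1 by (11). For a suitable C, the numbers $b_j=C\vartheta^{-2^j}\|S^{2^j}\|_\omega$ satisfy $b_{j+1}\le b_j^{5/3}$. Hence
$$\|S^{2^j}\|_\omega\lesssim\vartheta^{2^j}b_0^{(5/3)^j},$$
which is summable in j. The identity $(1-S)^{-1}=\prod_{j\ge0}(1+S^{2^j})$ completes the proof. ∎

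In particular, A_X is invertible on bounded sequences. Thus q_X is defined in the flat setting for constant data U₀. In both settings, |q_X|_y+|ρ_X|_y≲1 on 𝓛.

**Lemma 9.** For admissible X and Y, and y∈𝓛,
$$|q_X-q_Y|_y+|\rho_X-\rho_Y|_y\lesssim\sum_{x\in X\triangle Y}\omega(x-y).\tag{12}$$
If W⊂X and X∖W is finite, then
$$[U',q_X-q_W]=\sum_{x\in X\setminus W}[q'_{X,x},\rho_W].\tag{13}$$
In particular, |F(X)−F(Y)|≲#(X△Y).

*Proof.* For W⊂X we have $q_X-q_W=A_X^{-1}\Pi_X\rho_W$, and Π_Xρ_W vanishes on the balls of W. Symmetry gives (13). For (12), compare both X and Y with W=X∩Y, using Lemma 8, (10) and (11). ∎

Adding a marked point a=(x,s) to η changes X only within distance r₀ of x, hence in a bounded number of points. So
$$|D_aq_X|_y+|D_a\rho_X|_y\lesssim\omega(x-y).\tag{14}$$

### Solution of the cell problems

Let j=0 for (E) and j=1 for (H). Put $\bar q_e=(T_{\bar X}-j)^{-1}e$. Let φ_e be the sum of the potentials of the pieces $\bar q_{e,x}$. By (10) and (11), the sum converges locally in H¹, and |φ_e|_y+|∇φ_e|_y≲1 everywhere. Moreover,
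$$\Delta\varphi_e=\operatorname{div}\bar q_e,\qquad\nabla\varphi_e-j\bar q_e=e\quad\text{in each }B_x.\tag{15}$$
The second identity holds because ∇φ_e is a harmonic gradient in each ball.

The normal component of $\nabla\varphi_e-\bar q_e$ is continuous across the spheres. This gives condition (E) or (H), and also $m_x(e)=\int_{B_x}\bar q_e$. Local elliptic estimates show that φ_e is bounded. The sums defining Δ_a converge absolutely by (14).

For uniqueness, extend a bounded solution harmonically into the balls. The jumps of its normal derivative have mean zero, so they are the normal traces of a bounded sequence q_x∈ℋ_x. By Liouville's theorem in the half-space, the solution is the potential of q. Then $(T_{\bar X}-j)q=e$, so $q=\bar q_e$.

We also need decay in the height t=y₃. For t>h, the function 𝔼φ_e is bounded, harmonic, and depends only on t. It is therefore a constant c_e. By (10), (11) and (14), for t≥h+2,
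$$|D_a\nabla\varphi_e(y)|+t^{-1}|D_a\varphi_e(y)|\lesssim\omega(x-y).$$
Since ∫ω(x−y)²da≲t⁻⁴, (F4) gives, at all heights,
$$\mathbb E|\varphi_e-c_e|_y\lesssim(1+t)^{-1},\qquad\mathbb E|\nabla\varphi_e|_y\lesssim(1+t)^{-2}.\tag{16}$$

## 6. The mean on a curved surface

Comparing the curved and flat interactions term by term would lose a logarithm. We avoid this loss with a Green identity and (16).

**Proposition 10.** With the integral taken in the original variables,
$$\mathbb EF=\varepsilon^{-2}\int_\Gamma\big(E'\cdot\alpha^EE_0-H'\cdot\alpha^HH_0\big)\,dS+O(\varepsilon^{-1}).$$

*Proof.* We treat the two blocks separately. Let (V,V′,α) be (E₀,E′,α^E) if j=0 and (H₀,H′,α^H) if j=1. In this proof, $q_X=(T_X-j)^{-1}\Pi_XV$. Derivatives of V and V′ of order l≤2 are O(ε^l) in a collar of width c/ε.

Choose a smooth compactly supported θ with $\int_{\mathbb R^2}\theta(|y|)dy=1$. For p∈Γ^ε, let θ_p(x) be θ evaluated at the geodesic distance from p to the projection of x onto Γ^ε. Put
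$$S_p(X)=\sum_{x\in X}\theta_p(x)\,\langle V'(p),q_{X,x}\rangle.$$
Since ∫θ_p(x)dp=1+O(ε), we have $\langle V',q_X\rangle=\int_{\Gamma^\varepsilon}S_p\,dp+O(\varepsilon^{-1})$. It therefore suffices to prove, uniformly in p,
$$\mathbb ES_p(X)=V'(p)\cdot\alpha V(p)+O(\varepsilon).\tag{17}$$
Choose coordinates with p=0 and ν(p)=e₃.

**Step 1: a chart.** For a small fixed r₁, let
$$\mathcal D=\{z=(y,t)\in\mathbb R^2\times\mathbb R:\ |y|<r_1/\varepsilon,\ 0<t<r_1/\varepsilon\},\qquad\Phi(y,t)=\exp_p y+t\,\nu(\exp_py).$$
The map Φ preserves heights. In these normal coordinates,
$$d\Phi^{\mathsf T}d\Phi=I+O(\xi),\qquad\xi(z):=\varepsilon(1+t)+\varepsilon^2|y|^2 .$$
Let R(z) be the orthogonal polar factor of dΦ. Then dΦ=R+O(ξ) and R(0)=I. Derivatives of R and of dΦ of order l are O(ε^l). Since dΦ=I+O(r₁) and 𝒟 is convex, Φ has bi-Lipschitz constant 1+O(r₁).

**Step 2: coupling.** The pullback of η under Φ has intensity λ(1+O(ξ)). We couple it with $\bar\eta$ so that the unmatched points have intensity O(ξ).

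In a neighbourhood of z of fixed size, Φ changes distances by O(ξ(z)). The expected number of pairs there whose adjacency changes is therefore O(ξ(z)). So the two marked graphs agree in that neighbourhood with probability 1−O(ξ(z)).

Put $\hat X=\bar X\cap\frac12\mathcal D$ and $Y=\Phi(\hat X)$. For small r₁, the set Y is admissible with δ/2 in place of δ, so the estimates of §§4–5 apply to it. By locality of the rule,
$$\mathbb E\,\#\big((X\triangle Y)\cap B(x,1)\big)\lesssim\min(1,\varepsilon+\varepsilon^2|x|^2).$$
For |x|≳1/ε this bound is trivial. Now (12) gives
$$\mathbb E|S_p(X)-S_p(Y)|\lesssim\int_0^\infty\frac{\min(1,\varepsilon+\varepsilon^2r^2)}{(1+r)^2}\,dr\lesssim\varepsilon.\tag{18}$$

**Step 3: the adjoint problem.** Put
$$f=\sum_{x\in Y}\theta_p(x)V'(0)1_{B_x},\qquad w=(T_Y-j)^{-1}f,\qquad\nabla v=\mathcal Pw.$$
Then S_p(Y)=⟨w,V⟩.

We modify the chart so that it is rigid on every particle. For $x\in\hat X$, let I_x(z)=Φ(x)+R(x)(z−x). Take χ∈C_c^∞(B(0,1+δ/2)) equal to 1 on the unit ball, and set
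$$\Psi=\Phi+\sum_{x\in\hat X}\chi(\cdot-x)(I_x-\Phi).$$
The summands have disjoint supports and are O(ξ) in C¹. Thus dΨ=R+O(ξ) is uniformly close to I, and Ψ=Φ near ∂𝒟. It follows that Ψ is a diffeomorphism of 𝒟 onto Φ(𝒟). It maps B_x rigidly onto $B_{\Phi(x)}$.

Let $\hat v=v\circ\Psi$. On each B_x, let $\hat w=R(x)^{\mathsf T}w\circ I_x$, and define $\hat f$ in the same way. Then $\hat v=0$ on {t=0}, and
$$\operatorname{div}(\mathbf a\nabla\hat v)=\operatorname{div}\hat w\ \text{ in }\mathcal D,\qquad\nabla\hat v-j\hat w=\hat f\ \text{ in each }B_x,\tag{19}$$
where $\mathbf a=(\det d\Psi)\,d\Psi^{-1}d\Psi^{-\mathsf T}=I+O(\xi)$. Lemma 8 and (11) give the deterministic bounds
$$|\hat w|_z+|\nabla\hat v|_z+(1+t)^{-1}|\hat v|_z\lesssim\omega(z).\tag{20}$$

Take a cutoff ζ at scale 1/ε that equals 1 on ⅛𝒟 and vanishes outside ¼𝒟. Put $u_i=\zeta\,(R^{\mathsf T}V\circ\Phi)_i$. Its derivatives of order l≤2 are O(ε^l). By (10) and (20),
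$$S_p(Y)=\sum_{i=1}^3\int u_i\,\hat w\cdot e_i+O(\varepsilon).\tag{21}$$

**Step 4: the Green identity.** Fix i, and write u=u_i, e=e_i, φ=φ_e and $\bar q=\bar q_e$. Test (19) with uφ, test (15) with $u\hat v$, and subtract. On each ball,
$$\hat w\cdot\nabla\varphi-\bar q\cdot\nabla\hat v=\hat w\cdot e-\bar q\cdot\hat f.$$
We obtain $\int u(\hat w\cdot e-\bar q\cdot\hat f)=J_1+J_2-J_3$, where
$$J_1=\int(\mathbf a-I)\nabla\hat v\cdot\nabla(u\varphi),\qquad J_2=\int\nabla u\cdot(\varphi\nabla\hat v-\hat v\nabla\varphi),\qquad J_3=\int\nabla u\cdot(\varphi\hat w-\hat v\bar q).$$
We estimate these terms using (16), (20), and the elementary bounds
$$\int_{\mathbb R^2}\omega(y,t)\,dy\lesssim(1+t)^{-1},\qquad\int_{|y|<r_1/\varepsilon}\xi\,\omega\,dy\lesssim\varepsilon .$$

For the first term,
$$\mathbb E|J_1|\lesssim\varepsilon\int_0^{r_1/\varepsilon}\big((1+t)^{-2}+\varepsilon\big)dt\lesssim\varepsilon.$$

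In J₂, write φ=c_e+(φ−c_e). Since $\hat v$ vanishes on the plane, the constant contributes $-c_e\int\hat v\,\Delta u$. This is bounded by $C\varepsilon^2\int_0^{r_1/\varepsilon}dt\lesssim\varepsilon$. The rest has expected modulus at most $C\varepsilon\int_0^\infty(1+t)^{-2}dt$.

The integrand of J₃ is supported in the layer, so |J₃|≲ε by (10).

The function $\hat f$ is supported within a bounded distance of the origin. Hence (21) becomes
$$S_p(Y)=\sum_{x\in\bar X}\theta(|x_\parallel|)\,V'(0)\cdot m_x(V(0))+O_{L^1(\mathbb P)}(\varepsilon).$$
By stationarity, the sum has expectation V′(0)·αV(0). Together with (18), this proves (17). ∎

## 7. Proof of Theorem 2

In this section, fields and surface integrals are in the original variables. Put f=E_{0,T} and f′=E′_T. The impedance condition and (4) give
$$H_{0,T}=-\gamma\,\nu\times f,\qquad E_{0,n}=\frac{\gamma}{ik}\operatorname{div}_\Gamma f,\qquad H_{0,n}=\frac1{ik}\operatorname{curl}_\Gamma f,$$
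and likewise for U′. The integral in Proposition 10 therefore equals $\int_\Gamma f'\cdot\mathcal Yf$.

Partition Λ^ε by unit cubes. This splits η into O(ε⁻²) independent pieces. By Lemma 9, changing one piece changes F by O(1). McDiarmid's inequality gives $\mathbb P(|F-\mathbb EF|>\tau/\varepsilon)\le4e^{-c\tau^2}$. Combining this with Corollary 7 and Proposition 10,
$$\mathbb P\Big(\Big|\ell(U_\varepsilon-U_0)-\varepsilon\int_\Gamma f'\cdot\mathcal Yf\Big|>\tau\varepsilon^2\Big)\le Ce^{-c\tau^2}.\tag{22}$$

Now put $Y_\varepsilon=-ik\varepsilon\,\mathcal Y\,(1+\mu\varepsilon(L_1+L_2))^{-1}$. The operators L₁ and L₂ are nonnegative, commute, and have orthogonal ranges. The choice of μ therefore gives ‖Y_ε‖≤(Re γ)/2 on L²(Γ) for small ε.

In terms of g=ν×H−γE_T, the effective problem is
$$g=Y_\varepsilon(f+\mathcal Sg).$$
It has a unique solution, because ‖Y_ε𝒮‖≤½ by Lemma 4.

Let g₁=−ik𝒴f. The fields f and 𝒮g₁ are smooth, so
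$$(1-Y_\varepsilon\mathcal S)(g-\varepsilon g_1)=(Y_\varepsilon f-\varepsilon g_1)+\varepsilon Y_\varepsilon\mathcal Sg_1=O_{L^2}(\varepsilon^2).$$
By (7), which extends to g∈L² by continuity,
$$\ell(U^{\rm eff}_\varepsilon-U_0)=\varepsilon\int_\Gamma f'\cdot\mathcal Yf+O(\varepsilon^2).$$
With (22), this proves the tail bound.

The constants depend on U₀ and U′ only through finitely many derivatives in a fixed collar, which gives the stated uniformity. The H^m bound follows by integrating over observation points and using interior regularity. ∎

## 8. Proof of Theorem 3

### Step 1: the term F₁ has bounded variance

Each of the two terms of F₁ has the form ε[f,𝒦g], where 𝒦 is a deterministic operator with norm O(1) on L²(𝓛). The random fields f and g have norm O(ε⁻¹). By (14), they satisfy |D_af|_y+|D_ag|_y≲ω(x−y). This also holds for 𝒞q_X, because 𝒞 acts ball by ball. We have
$$D_a[f,\mathcal Kg]=[D_af,\mathcal Kg]+[f,\mathcal KD_ag]+[D_af,\mathcal KD_ag].$$
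The first term is bounded by $C\int_{\mathcal L}\omega(x-y)|\mathcal Kg|_y\,dy$. By Schur's test, its norm in L²(da) is at most C‖𝒦g‖≲ε⁻¹. The second term is handled by transposing 𝒦. The third is O(1) for each a, so its norm in L²(da) is also O(ε⁻¹).

Thus (F4) gives Var F₁≲1, and (9) yields
$$\varepsilon^{-2}(\ell_\varepsilon-\mathbb E\ell_\varepsilon)=\varepsilon(F-\mathbb EF)+O_{L^2(\mathbb P)}(\varepsilon).\tag{23}$$

### Step 2: convergence of the variance

Fix p∈Γ. Place p/ε at the origin with ν(p)=e₃, and let a=(te₃,s). Realize η and $\bar\eta$ as restrictions of a single Poisson process on ℝ³×[0,1]. Almost surely, they coincide on any fixed ball once ε is small. The same is true of X and $\bar X$, with or without the added point a.

The rescaled domain contains a ball of radius c/ε tangent to the plane at the origin, and it avoids the reflected ball. By domain monotonicity, the difference between its Green function and that of the half-space tends to zero locally uniformly. This difference is harmonic in each variable, so its derivatives also tend to zero. Hence each block of A_X converges in norm to the corresponding flat block.

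Let $\bar q$ be the flat solution with constant data U₀(p). Let $\tilde q$ be its restriction to $X\cap\bar X$. The residual $A_X\tilde q-\Pi_XU_0$ is uniformly bounded. It tends to zero on each fixed ball, because the tails in (10) are uniformly small. Lemma 8 then shows that $q_X\to\bar q$ on each fixed ball. The same holds after adding a.

By (14) and dominated convergence, almost surely and boundedly,
$$D_aF=[U',D_aq_X]\longrightarrow E'(p)\cdot\Delta^E_aE_0(p)-H'(p)\cdot\Delta^H_aH_0(p).$$
Conditioning on the points of the common process with marks below s, we get 𝔼[D_aF | η_{<s}]→ψ(p,a) in L².

The intensity measure is λε⁻²(1+O(ε)) dS(p) dt ds. So the identity in (F4) shows that ε² times the variance of the real part of any linear combination of the functionals F converges to the right side of (3).

### Step 3: asymptotic normality

Lemma 9 gives |D_aF|≲1. We claim that, for a=(x,s) and a′=(x′,s′),
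$$|D_aD_{a'}F|\lesssim\omega(x-x').$$
This is clear when |x−x′|≤3r₀.

Otherwise, let X^a=X(η+δ_a) and W=X∩X^a. Apply (13) to W⊂X^a and to W⊂X. This expresses D_aF as a bounded number of pairings over balls within distance r₀ of x. Adding a′ does not change which balls occur. It changes X, X^a and W only within distance r₀ of x′. By (12), each pairing changes by O(ω(x−x′)), which proves the claim.

Now take the real part of any linear combination. If its limiting variance in (3) is positive, (F5) applies with N and σ² both of order ε⁻², and gives a Wasserstein distance O(ε). If the limiting variance is zero, the rescaled centred variable tends to zero in L². The Cramér–Wold device and (23) prove (a).

### Step 4: nondegeneracy

Let β^E(t) and β^H(t) be the dipole matrices of a single unit sphere centred at height t>1. Each has the form diag(β_T,β_T,β_n).

**Lemma 11.** The four functions $\beta^E_T,\beta^E_n,\beta^H_T,\beta^H_n$ are real analytic on (1,∞) and linearly independent.

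*Proof.* Translate the sphere to the origin. By the method of images, T=T_∞−S(t). Here T_∞ is the free-space operator, and S(t) has kernel
$$\nabla_y\nabla_{y'}\big(4\pi|2te_3+y-y'^{*}|\big)^{-1},$$
where * denotes reflection of the third coordinate. This kernel is analytic in t>1, and T−j is invertible by Lemma 6. This gives analyticity.

Decompose ℋ into gradients of homogeneous harmonic polynomials of degree l≥1. On degree l, the operator T_∞ equals l/(2l+1). The block of S(t) between degrees l and l′ consists of derivatives of order l+l′ of the Newton kernel at 2te₃. It is therefore a constant times $t^{-l-l'-1}$. The block with l=l′=1 is diag(1,1,2)/(24t³).

For large t, expand ⟨e,(T−j)⁻¹e⟩ in a Neumann series. A term that passes through a degree l≥2 is a multiple of t⁻⁸ or of t^{−m} with m≥10. So for 0≤i≤3, the coefficient of t^{−3i} is
$$\frac{4\pi}3\,b\,\Big(\frac{bc}{24}\Big)^i.$$
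Here b=3 for (E) and b=−3/2 for (H), while c=1 for tangential e and c=2 for normal e. The four values of bc are 3, 6, −3/2 and −3. They are distinct, so the Vandermonde determinant does not vanish. ∎

Suppose Z=0. By (3), ψ(p,a)=0 almost surely for almost every (p,t,s). Put
$$B(p,t)=E'(p)\cdot\beta^E(t)E_0(p)-H'(p)\cdot\beta^H(t)H_0(p).$$

If $\bar\eta$ has no point within distance r≥3 of te₃, then a is isolated. Adding it creates one sphere and changes no other sphere. Comparing with the empty configuration by (10), (12) and (13) gives Δ_a=β(t)+O(1/r).

The event that $\bar\eta_{<s}$ has no point in this ball has positive probability. On that event, the conditional probability that $\bar\eta$ has a point there is O(r²(1−s)). Since Δ_a is bounded and ψ=0, we get
$$|B(p,t)|\lesssim r^{-1}+r^2(1-s).$$
Let s→1 along values for which ψ vanishes, and then let r→∞. This gives B(p,t)=0 for almost every (p,t). By Lemma 11, the coefficient (ν·E₀)(ν·E′) of $\beta_n^E$ vanishes on Γ. This proves the first assertion of (b).

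The second assertion follows from (a), since $\mathbb E|\ell_\varepsilon-c_\varepsilon|\ge\frac12\mathbb E|\ell_\varepsilon-\mathbb E\ell_\varepsilon|$.

### Step 5: generic directions

Suppose ν·E₀ vanished on Γ for every incidence. By (4), div_ΓE_{0,T}=0 for every incidence. Let χ be a nonconstant smooth function on Γ. By (7), the radiating solution with data g=∇_Γχ would have zero far field. Rellich's lemma would force g=0, a contradiction.

So for some p∈Γ, the function ι↦ν·E₀(p) is not identically zero. It is real analytic, because the boundary data depend analytically on ι and the solution operator is continuous on smooth data. The manifold of incidences is connected. Hence the set 𝒢 where this function is nonzero is open and of full measure. This proves (c). ∎
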